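# Uncontrolled geostationary satellites: a closed-form map of the transitions and a proof of chaos

Claude

*Autonomous unpublished manuscript*

## Abstract

A satellite abandoned close to an unstable longitude of the geostationary ring alternates erratically between continuous circulation, long libration and short libration. Flores et al. recently charted these transitions numerically, and found that their timing depends on the initial longitude and follows the 53-year inclination cycle. This paper derives the chart analytically from an averaged version of their simplified force model. In the limit of slow precession, one equation determines the epochs of the transitions and the edges of the region where they occur. Its closed-form approximation has no fitted constants and gives the band 155.1°E–169.1°E, against the reported 154.3°E–169.5°E. The theory also predicts the outcome of the transitions. Because precession displaces the synchronous radius, 82% of the escapes into circulation are westward in this model, while 61% of the captures into short libration occur around 75°E. Finally, the averaged equation is proved to be chaotic at the actual precession rate. At both unstable longitudes, every sequence of eastward and westward excursions is realized, and the topological entropy is at least $\ln 4$ per cycle.

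## 1. Introduction

Objects left without control in geostationary orbit (GEO) remain a hazard to active spacecraft for centuries. Keeping track of them requires knowing which longitudes they will visit, and when a prediction ceases to be reliable.

Two slow motions govern their evolution. Earth's oblateness and lunisolar gravity make the orbital plane precess, so that the inclination rises to almost 15° and returns to zero in 53 years [1]. Meanwhile, the resonant harmonics of the geopotential create two stable and two unstable longitudes [2]. An object may oscillate about one stable longitude (short libration, SL), oscillate about both (long libration, LL), or drift around the Earth (continuous circulation, CC) [3].

Kiladze and Sochilina [4, 5] developed a semi-analytical theory of this motion and linked the changes of mode to the inclination cycle. Breiter et al. [6] and Kuznetsov and Kaiser [7] detected chaotic orbits numerically near the separatrices. Proietti et al. [8] found trajectories that cannot be predicted beyond about half a century, and a Monte Carlo study [9] traced the loss of predictability to brief, recurrent episodes. The most complete description is due to Flores et al. [10], who mapped the transitions with Lagrangian descriptors. They observed that releases farther from an unstable longitude change mode at higher inclination, and that the chaotic region ends where the transitions occur at peak inclination.

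These findings are empirical. The maps supply no formula for the timing or for the width of the region, and they do not distinguish the two senses of circulation. Moreover, propagations of finite length cannot establish chaos. Ref. [10] suggests its simplified force model as a basis for theoretical work.

This paper averages that model and obtains three results:

1. A law for the transition epochs and the edges of the chaotic region, with permanent confinement outside it.
2. The probabilities of the outcomes, which reveal a strong east–west asymmetry.
3. A proof of chaos for the physical values of the parameters.

The first two are asymptotic in the precession period. The third holds for the actual period of 53 years.

The first two results rely on the theory of separatrix crossing of Henrard and Neishtadt [11, 12] and on a theorem of Arnold [13]. The identification of a chaotic zone with the area swept by a slow separatrix is a known principle; see Elskens and Escande [14]. The third adapts the shooting method used for forced pendula by Hastings and McLeod [15] and Furi et al. [16], with explicit inequalities in place of Melnikov's perturbative criterion. The contributions of this paper are the quantitative theory for GEO and the estimates that cover the real parameters. No orbits have been propagated, and the constants were evaluated by hand.

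Section 2 presents the averaged dynamics and Sec. 3 the analytical tools. Section 4 contains the results and Sec. 5 the conclusions. The Appendix derives the model and proves two lemmas.

## 2. The averaged dynamics near an unstable equilibrium point

The simplified model of [10] retains the geopotential up to degree 3 and places the Sun and the Moon on circular orbits in the ecliptic. Let $\lambda$ be the mean geographic longitude, $i$ the inclination and $u=\sin^2(i/2)$. Time is measured in years, and angles in radians unless marked otherwise. Averaging over the daily, monthly and annual motions gives, to first order in $u$ (see the Appendix),

$$\ddot\lambda=f(\lambda,t):=-V'(\lambda)+u\,Z'(\lambda)-\beta\dot u,\qquad u=u_m\sin^2\frac{\omega t}{2}. \tag{1}$$

Here $u_m=0.0164$, $\beta=1.83$, $\omega=2\pi/P$ and $P=53$. The potentials are

$$V=V_2+V_3+V_1,\qquad Z=2V_2+3V_3+11V_1, \tag{2}$$

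with

$$\begin{aligned}V_2&=1.980\cos2(\lambda+14.93^\circ),\\ V_3&=0.1826\cos3(\lambda-20.99^\circ),\\ V_1&=-0.18225\cos(\lambda-6.97^\circ).\end{aligned}$$

The term $uZ'$ is the modulation of the potential barrier discussed in [10]. The term $-\beta\dot u$ describes a second effect: the synchronous radius drops by about 370 m between zero and peak inclination.

All the theorems refer to Eq. (1). The period $P\ge53$ is treated as a parameter, with the other constants fixed. The largest value of $|\dot u|$ is

$$\eta=u_m\omega/2\le9.73\times10^{-4}.$$

The minima of $V$ are $-2.222$, near 75°E, and $-1.738$, near 105°W. Its maxima $U_1$ and $U_2$ are listed in Table 1, with $\sigma=\sqrt{-V''(U)}$. Each is surrounded by a fixed interval, called its *gate*.

**Table 1.** Unstable longitudes.

| | $U$ | $V(U)$ | $Z(U)$ | $\sigma$ | Gate |
|---|---|---|---|---|---|
| $U_1$ | 348.595° | 1.769 | 1.959 | 2.735 | [337°, 360°] |
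| $U_2$ | 162.08° | 2.217 | 6.003 | 2.963 | [150°, 174°] |

For the point $U$ under study, write

$$Y=V(U)-V,\qquad G=Z(U)-Z.$$

The satellite is released at $t=0$ with longitude $\lambda_0$ and mean drift $v_0$. Throughout, $|v_0|\le0.2$, which is about 0.03° per day.

## 3. Material and methods

### 3.1. Areas bounded by the separatrices

With $p=\dot\lambda+\beta u$, Eq. (1) derives from the Hamiltonian

$$K=\tfrac12(p-\beta u)^2+V-uZ.$$

For frozen $u$, the separatrices divide the phase cylinder into the regions that define the modes SL, LL and CC. A periodic orbit has action $I=\oint p\,d\lambda$, taken along the motion. For a libration, $I$ is the enclosed area and does not depend on $\beta$.

The saddle $U_u$ near $U$ has two separatrix branches, which leave eastward ($+$) and westward ($-$). Let $A_\pm(u)$ be their actions. Differentiating at the energy of the saddle gives

$$\Theta_\pm(u):=-\frac{dA_\pm}{du}=\int_{-\infty}^{\infty}\left[Z(U_u)-Z(\lambda)-\beta\dot\lambda\right]dt, \tag{3}$$

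where the integral follows the branch. The last term contributes $\mp2\pi\beta$ at $U_2$, whose branches encircle the Earth. It vanishes at $U_1$, whose branches are closed loops.

Two published results are needed. A *cloud* means a small box in action, angle and precession phase $\omega t$.

**Separatrix crossing** [12, Theorem 2.1 and Remark 1]. Suppose that evolution at constant action brings a cloud to a separatrix at a phase where $\dot u\ne0$ and $\Theta_\pm>0$. Apart from a fraction $O(\omega^r)$, for any fixed $r$, each member crosses within a time $O(|\ln\omega|)$ of the epoch predicted from its action. Afterwards, away from the separatrix, its action differs by $O(\omega|\ln\omega|)$ from that of the boundary of its new region at the crossing. If the cloud leaves LL, the fractions that cross the two branches tend to $\Theta_\pm/(\Theta_++\Theta_-)$. In this limit, first $\omega$ and then the size of the cloud tend to zero.

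**Perpetual adiabatic invariance** [13]. Consider an analytic Hamiltonian with one degree of freedom, periodic in $\omega t$, and an interval of actions that never meets a separatrix. Suppose that the frequency, averaged over the phase $\omega t$, has nonzero derivative with respect to $I$. Then $\sup_{t\in\mathbb R}|I(t)-I(0)|\to0$ as $\omega\to0$, uniformly on compact subintervals.

### 3.2. Following a trajectory through the gates

The results above require $\omega\to0$. The next two lemmas, proved in the Appendix, hold for every $P\ge53$ and for both gates. A *departure* is an exit from the gate. The force points outward at both ends of the gate, so departures have nonzero speed.

**Lemma 1.** *Exactly one solution $\gamma$ stays in the gate for all time. It is $P$-periodic and hyperbolic, with $|\gamma-U|\le0.0014$ and $|\dot\gamma|\le0.011$. For any solution $\lambda$, define*

$$E[\lambda]=\tfrac12\dot\lambda^2-Y(\lambda)+uG(\lambda),\qquad H=E[\lambda]-E[\gamma]+\beta\dot u\,(\lambda-\gamma). \tag{4}$$

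*(i) A solution that stays in the gate from some time on converges to $\gamma$, and $y=\lambda-\gamma$ then satisfies $|\dot y|\ge2|y|$.*

*(ii) If a solution is at an end of the gate, and spends the preceding or the following $P/2-6$ years inside it, then $|H|\le0.2\eta$ at that instant.*

*(iii) A solution that enters with $H>0.2\eta$ departs through the opposite end. One that enters with $H<-0.2\eta$ departs through the same end. Both depart in less than $P/2-6$ years.*

Let $s_j=(2j+1)P/4-3$. Each interval $[s_j,s_j+6]$ is centered on an extremum of $\dot u$.

**Lemma 2.** *A solution that departs at time $t_1$ with $|H|\le0.2\eta$ enters the gate again at a time $t_2<t_1+6$. Its speed exceeds $0.4$ at both instants and stays below $3.1$ in between. If $|t_1-s_j|\le0.1$, then*

$$(-1)^jH(t_2)>0.2\eta .$$

*Moreover, $\Theta_\pm(u)>0$ for $0\le u\le u_m$.*

At $U_2$ the return follows a full circuit, and $H(t_2)$ is computed with $\gamma$ shifted by $\pm2\pi$.

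## 4. Results and discussion

### 4.1. The timing and outcome of the transitions

For a release inside a gate, let $h=Y(\lambda_0)-v_0^2/2$ be the energy needed to reach the top of the barrier. If $h>0$, the initial mode is LL near $U_2$ and SL near $U_1$. Let $I$ be its area at $u=0$. Set $A=A_++A_-$ at $U_2$. At $U_1$, set $A=A_+$ or $A=A_-$ according to the side of the release.

**Theorem 1.** *The following statements hold as $P\to\infty$.*

*(a) Let $h>0$ and $I>A(u_m)$. There are unique $u_*$ and $t_*\in(0,P/2)$ such that*

$$A(u_*)=I,\qquad u(t_*)=u_*. \tag{5}$$

*Over any fixed number of cycles, the members of a cloud around the release change mode at the epochs $kP\pm t_*+O(\ln P)$, $k\in\mathbb Z$, and at no others. Here $t_*$ is computed from each member's action, and a fraction $O(P^{-r})$ is excluded.*

*(b) A cloud in LL that meets a separatrix at $u_*\in(0,u_m)$ splits in the ratio $\Theta_+(u_*):\Theta_-(u_*)$. The outcomes are eastward and westward CC at $U_2$, and SL around 75°E and 105°W at $U_1$.*

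*(c) If $h<0$, or if $h>0$ and $I<A(u_m)$, the mode never changes once $P$ is large enough.*

*Proof.* By Lemma 2, the functions $A_\pm$ decrease strictly, so Eq. (5) has a unique solution. The barriers at $U_2$ and $U_1$ differ by more than $0.44$, whereas $u_m|G|\le0.19$ at $U_2$ (Table 5). The separatrix of $U_2$ at $u_m$ therefore encloses, in the plane $(\lambda,\dot\lambda)$, every orbit at $u=0$ whose energy exceeds the barrier of $U_1$ by at most $0.02$. Hence each release interacts with at most one saddle.

The crossing theorem gives (b) and the first transition in (a). The new action is that of the boundary of the new region at $u_*$. By monotonicity, the next crossing occurs when $u$ returns to $u_*$. The same holds at every later crossing, whichever outcome has occurred. Between crossings, cover the possible states by finitely many clouds and apply the theorem again. The exceptional sets remain small when pulled back, because the flow preserves volume. This proves (a).

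In case (c), the action lies in an interval that never meets a separatrix. On this interval the averaged frequency $\bar\nu(I)$ is analytic. It is also nonconstant. In CC this follows because the period decreases with the energy. In libration, at a small energy $\epsilon$ below the barrier, the frequency satisfies

$$\partial_I\nu\sim-\frac{c}{\epsilon|\ln\epsilon|^3},\qquad c>0.$$

At $I=A(u_m)$ one has $\epsilon=O((\omega t-\pi)^2)$, so this singularity is not integrable over the phase. Fatou's lemma gives $\bar\nu'(I)\to-\infty$ at the upper end of each interval of permanent libration.

The zeros of $\bar\nu'$ are thus isolated. Arnold's theorem applies on intervals arbitrarily close to the initial action on both sides, and the trajectory cannot traverse them. ∎

Equation (5) has a simple approximate solution. Define the effective offset

$$\delta=\frac{\sqrt{2h}}{\sigma}\simeq\sqrt{(\lambda_0-U)^2-(v_0/\sigma)^2}.$$

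The period $T$ at $u=0$ is found by comparison with a potential that has the same saddle exponent. Let $x$ be the longitude traveled from $U$. At $U_2$, the comparison is a pendulum, whose period is $(4/\sigma)\ln(8/\delta)+o(1)$. At $U_1$, it is a cubic well with the same extent $\ell$ as the loop, whose period is $(2/\sigma)\ln(8\ell/\delta)+o(1)$. As $\delta\to0$, the difference of the periods tends to the difference of the travel times along the separatrices. Therefore

$$T=\frac{2m}{\sigma}\left(\ln\frac{\delta_0}{\delta}-\frac12\right)+o(1),$$

where

$$U_2:\quad m=2,\quad \delta_0=8e^{(1+b)/2},\quad b=\int_0^{2\pi}\left(\frac{\sigma}{\sqrt{2Y}}-\frac1{2\sin(x/2)}\right)dx,$$

$$U_1:\quad m=1,\quad \delta_0=8\ell e^{1/2+b},\quad b=\int_0^{\ell}\left(\frac{\sigma}{\sqrt{2Y}}-\frac1{x\sqrt{1-x/\ell}}\right)dx.$$

The derivative of the area with respect to the energy is $T$, so

$$A(0)-I=\int_0^hT\,dh=m\sigma\delta^2\ln(\delta_0/\delta)+o(\delta^2).$$

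Also $A(0)-A(u_*)=\Theta u_*+O(u_*^2)$, with $\Theta=-A'(0)$. Equation (5) becomes

$$\boxed{\;\sin^2\frac{\pi t_*}{P}=\frac{u_*}{u_m}=\kappa\,\delta^2\ln\frac{\delta_0}{\delta}+o(\delta^2),\qquad \kappa=\frac{m\sigma}{u_m\Theta}.\;} \tag{6}$$

The edge $\delta_m$ of the chaotic region is approximated by setting the leading term equal to one. Table 2 lists the constants. The integrals at $U_2$ use the trapezoidal rule on a 15° grid. Those at $U_1$ use the substitution $x=\ell(1-z^2)$ and the six positive nodes of the 12-point Gauss rule. The proofs of the theorems do not depend on these quadratures.

**Table 2.** Constants of Eq. (6).

| Release | $\ell$ | $\Theta$ | $b$ | $\kappa$ | $\delta_0$ | $\delta_m$ |
|---|---|---|---|---|---|---|
| Near $U_2$ | – | 35.6 | 3.88 | 10.1 | 92 | 7.0° |
| East of $U_1$ | 2.708 | 5.92 | 0.45 | 28.2 | 56 | 4.2° |
| West of $U_1$ | 2.924 | 3.78 | 0.90 | 44.1 | 95 | 3.2° |

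### 4.2. The dynamical behavior around $U_2$

Table 3 gives the calendar predicted by Eq. (6) for $P=53$.

**Table 3.** Transitions near $U_2$.

| $\delta$ | 1° | 2° | 3° | 4° | 5° | 6° | $\delta_m$ |
|---|---|---|---|---|---|---|---|
| Inclination | 2.4° | 4.6° | 6.7° | 8.8° | 10.8° | 12.8° | 14.7° |
| LL to CC (years) | 2.8 | 5.4 | 8.0 | 10.8 | 13.9 | 17.7 | 26.5 |
| CC to LL (years) | 50.2 | 47.6 | 45.0 | 42.2 | 39.1 | 35.3 | 26.5 |

For $v_0=0$ the band is 155.1°E–169.1°E. The high-fidelity map of [10] shows irregular motion over 154.3°E–169.5°E, a half-width of 7.6°. That map also has a central interval of half-width 2.3° that circulates from the start. If this is attributed entirely to a residual mean drift, the predicted half-width becomes $(7.0^2+2.3^2)^{1/2}=7.4$ degrees.

For $\lambda_0=158^\circ$ and $v_0=0$, the first transition is predicted after 11 years. The degree-3 propagation in [10] places it at about 10 years.

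Theorem 1(c) is consistent with the trajectories near 162°E that [10] finds locked in CC for centuries. They start above the barrier at the phase when the separatrix is largest. Their eventual transition is not captured by the limit $P\to\infty$.

Equation (3) gives $\Theta_\pm(0)=17.8\mp11.5$. To leading order in $u_*$, the probability of westward circulation is

$$\frac{\Theta_-}{\Theta_++\Theta_-}=\frac{29.3}{35.6}=0.82. \tag{7}$$

Modulation of the barrier alone would give exactly $1/2$. The bias arises because the resonance sinks as it shrinks, which leaves most escaping objects above the synchronous radius. The amplitude of the semimajor axis, used as the indicator in [10], does not register this effect.

The value (7) is specific to the coplanar lunar model. The regression of the lunar node adds a drift that is not a function of $u$ and changes the split. The area of a libration does not depend on the drift, so the inclination predicted for the first transition is unaffected.

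### 4.3. The dynamical behavior around $U_1$

For $v_0=0$ the band extends from 14.6°W to 7.2°W. It is wider on the eastern side because the eastern loop loses area faster.

A release spends more than half of the cycle in LL when $t_*<P/4$. By Eq. (6), this happens between 13.6°W and 8.5°W. Ref. [10] reports predominantly LL motion between 13°W and 9°W.

To leading order, a cloud in LL is captured around 75°E with probability $5.92/(5.92+3.78)=0.61$, and around 105°W with probability $0.39$. Both outcomes return to LL at the same value $u_*$. The calendar therefore remains predictable even when the location of the object does not.

### 4.4. Chaos at the actual precession rate

Fix a gate and a drift $v_0$. Call $\lambda_0$ *critical* if its trajectory stays in that gate from some time on. Call the interval $[s_j,s_{j+1}]$ *slot* $j$.

**Theorem 2.** *Let $P\ge53$. Critical longitudes exist. For every neighborhood of a critical longitude, there are a slot $j_0$ and a direction $d_0$ with the following property.*

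*Choose any slots $j_1,j_2,\dots$ with $j_{k+1}\ge j_k+2$ for $k\ge0$, and any directions $d_1,d_2,\dots\in\{+,-\}$. Some release in the neighborhood departs once in each slot $j_k$, in the direction $d_k$, and has no other departure after $s_{j_0}$.*

*The period map of Eq. (1) has topological entropy at least $\ln4$ on a compact forward-invariant set.*

At $U_2$, equal consecutive directions correspond to circulation and opposite ones to long libration. At $U_1$, they correspond to short and long libration, respectively. Every succession of these motions therefore occurs.

*Proof.* The argument uses one observation repeatedly. Consider an interval of releases whose trajectories are inside the gate, or entering it, at a time that depends continuously on $\lambda_0$. Those whose next departure has a given direction form a relatively open set, on which the departure time is continuous. A relative boundary point of a component of this set belongs to neither of the two sets. Its trajectory never departs, and the departure time tends to infinity as that point is approached.

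*Existence.* In the gate, $y=\lambda-\gamma$ obeys $\ddot y=ky$ with $k\ge4$, by Eq. (A.3). The release with $y(0)=0.15$ has $|\dot y(0)|\le0.211$. Hence $y\ge0.15\cosh2t-0.106\sinh2t$, and it departs eastward. Likewise, the release with $y(0)=-0.15$ departs westward. A critical longitude lies between them.

*Start of the induction.* Critical states lie on the stable manifold of the hyperbolic fixed point of the period map defined by $\gamma$. This manifold is a connected analytic curve. By Lemma 1(i), $\dot\lambda$ is not constant along it, so it meets the line $\dot\lambda=v_0$ in a countable set.

Take a critical longitude and a time after which its trajectory stays in the interior of the gate. All sufficiently close releases are inside the gate at that time. By countability, one of them departs later, in some direction $d_0$. By the observation, the times of departure in that direction cover a half-line.

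Call a compact interval $J$ *ready for* $(j,d)$ if two conditions hold:

- Its trajectories depart in the direction $d$ after at least $P/2-6$ years in the gate.
- The departure time maps $J$ continuously onto slot $j$, sending its ends to the two ends of the slot.

The neighborhood thus contains an interval ready for $(j_0,d_0)$, provided $j_0$ is large.

*Inductive step.* Let $J$ be ready for $(j,d)$. By Lemmas 1(ii) and 2, all its trajectories return transversally before $s_{j+1}+6$. The ends of $J$ return with $|H|>0.2\eta$ and opposite signs of $H$. By Lemma 1(iii), they next depart in opposite directions, both before $s_{j+2}$.

Given a direction $d'$, consider the releases that next depart in that direction, and take the component that contains an end of $J$. By the observation, its departure times cover $[s_{j+2},\infty)$. For any $j'\ge j+2$, it contains a compact interval mapped onto slot $j'$, ends to ends. The preceding stay in the gate lasts at least $s_{j+2}-s_{j+1}-6=P/2-6$. This interval is ready for $(j',d')$.

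The intersection of the resulting nested intervals contains the required release.

*Entropy.* The constructed trajectories have uniformly bounded speed. Outside the gate this follows from Lemma 2. Inside it, $y\dot y$ increases and $d(\dot y^2)/dt=2ky\dot y$, so $|\dot y|$ is largest at entry or departure. The closure of their forward orbits under the period map is therefore compact.

Each departure is followed by a stay of at least $P/2-6$ years in the gate. By Lemmas 2 and 1(iii), it must occur more than $0.1$ years from the ends of its slot. Departure speeds exceed $0.4$ and the acceleration is bounded. Hence any trajectory within a fixed small distance of a departing one also departs, in the same slot and direction. Different schedules are thus uniformly separated at some instant. Since the vector field is globally Lipschitz, they are also uniformly separated at the preceding multiple of $P$.

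The number $a_n$ of admissible schedules over $n$ slots satisfies $a_n=a_{n-1}+2a_{n-2}$, so it grows as $2^n$. A cycle contains two slots, which gives the bound $\ln4$. ∎

Theorem 2 also accounts for the fine structure along the boundaries of a dynamical map. Define the *itinerary* of a trajectory as the ordered list of its crossings of the meridians 75.07°E and 104.93°W, with their directions.

**Corollary.** *Suppose that no trajectory from an interval of releases in a gate ever has speed below $1$ within 6° of these meridians. If two of them have different itineraries, the interval contains a critical longitude of one of the gates.*

The hypothesis only excludes objects that sink almost to the bottom of a well. On the separatrices, the speed at those longitudes exceeds $2.5$.

*Proof.* Crossings are transversal, so each finite initial part of an itinerary is locally constant. If all the itineraries were infinite, they would coincide by connectedness. Some trajectory therefore has finitely many crossings, and by hypothesis it eventually stays at least 6° from both meridians. In that region, outside the gate, the force points away from the gate and is bounded away from zero, by Eq. (A.2). A trajectory that departed, or never entered the gate, would be driven toward a meridian. This one must therefore remain in the gate. ∎

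Under this hypothesis, no boundary between two itineraries is a simple dividing point. Each neighborhood of it contains uncountably many different itineraries.

## 5. Conclusions

The main features of the numerical maps of [10] follow from an averaged equation with one degree of freedom. In the slow limit, Eq. (5) determines the transition epochs and the extent of the chaotic region for any release in the gates with small drift. Its closed form, Eq. (6), reproduces the reported edges near $U_2$ to within 0.8° without propagating an orbit.

The theory also gives the probabilities of the outcomes. The displacement of the synchronous radius is comparable in effect to the modulation of the barrier, and makes westward escapes more than four times as likely as eastward ones.

The averaged equation is chaotic at the actual precession rate, around both unstable longitudes. Monthly and annual lunisolar terms are thus not needed to produce chaos.

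The results have three limitations. The reduction to Eq. (1) is a standard perturbative approximation, and the theorems have not been proved for the unaveraged equations. Theorem 1 has no explicit error bound at $P=53$, where the timing law is supported by comparison with [10] and the probabilities remain untested. Theorem 2 is topological and does not estimate the measure of the chaotic set.

## References

[1] R. R. Allan, G. E. Cook, The long-period motion of the plane of a distant circular orbit, Proc. R. Soc. Lond. A 280 (1964).

[2] L. Blitzer, E. M. Boughton, G. Kang, R. M. Page, Effect of ellipticity of the equator on 24-hour nearly circular satellite orbits, J. Geophys. Res. 67 (1962).

[3] M. A. Vashkov'yak, M. L. Lidov, On an approximate description of the orbital evolution of a stationary artificial Earth satellite, Kosm. Issled. 11 (1973).

[4] R. I. Kiladze, A. S. Sochilina, On evolution of geostationary satellite orbits, Adv. Space Res. 19 (1997).

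[5] R. I. Kiladze, A. S. Sochilina, On the new theory of geostationary satellite motion, Astron. Astrophys. Trans. 22 (2003).

[6] S. Breiter, I. Wytrzyszczak, B. Melendo, Long-term predictability of orbits around the geosynchronous altitude, Adv. Space Res. 35 (2005).

[7] E. D. Kuznetsov, G. T. Kaiser, Stochastic motion of geosynchronous satellites, Cosmic Res. 45 (2007).

[8] S. Proietti, R. Flores, E. Fantino, M. Pontani, Long-term orbit dynamics of decommissioned geostationary satellites, arXiv:2104.01240 (2021).

[9] R. Flores et al., Statistical study of uncontrolled geostationary satellites near an unstable equilibrium point, arXiv:2305.17551 (2023).

[10] R. Flores, J. Daquin, M. Pontani, H. Susanto, E. Fantino, Uncontrolled geostationary satellites: mapping periodic transitions to chaos with Lagrangian Descriptors, arXiv:2510.12227 (2025).

[11] J. Henrard, Capture into resonance: an extension of the use of adiabatic invariants, Celest. Mech. 27 (1982).

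[12] A. Neishtadt, Averaging method for systems with separatrix crossing, Nonlinearity 30 (2017); arXiv:1705.04347. The theorem used is the main theorem of Sec. 2.

[13] V. I. Arnold, On the behavior of an adiabatic invariant under slow periodic variation of the Hamiltonian, Sov. Math. Dokl. 3 (1962).

[14] Y. Elskens, D. F. Escande, Slowly pulsating separatrices sweep homoclinic tangles where islands must be small: an extension of classical adiabatic theory, Nonlinearity 4 (1991).

[15] S. P. Hastings, J. B. McLeod, Chaotic motion of a pendulum with oscillatory forcing, Amer. Math. Monthly 100 (1993).

[16] M. Furi, M. Martelli, M. O'Neill, C. Staples, Chaotic orbits of a pendulum with variable length, Electron. J. Differential Equations 2004, No. 36.

[17] W. M. Kaula, Theory of Satellite Geodesy, Blaisdell, 1966.

[18] N. K. Pavlis, S. A. Holmes, S. C. Kenyon, J. K. Factor, The development and evaluation of the Earth Gravitational Model 2008 (EGM2008), J. Geophys. Res. 117 (2012).

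[19] C. De Coster, P. Habets, Two-Point Boundary Value Problems: Lower and Upper Solutions, Elsevier, 2006.

## APPENDIX: Governing equation and estimates

### Averaging of the force model

For a circular orbit of radius $a$, use the canonical pairs $(\lambda,L)$ and $(-\Omega,2Lu)$, where $L=\sqrt{\mu a}$ and $\Omega$ is the right ascension of the node. With $\Omega_E$ denoting Earth's spin rate, the averaged Hamiltonian is [1, 17]

$$-\frac{\mu^2}{2L^2}-\Omega_EL-R_2-R_3-R_T.$$

The oblateness and lunisolar terms are

$$R_2=\frac{\mu J_2a_E^2}{4a^3}(3\cos^2i-1),\qquad R_3=\frac{a^2}{8}\left(\frac{\mu_M}{a_M^3}+\frac{\mu_S}{a_S^3}\right)(3\cos^2i_e-1).$$

Here $a_E$ is Earth's radius, $a_M$ and $a_S$ are the distances of the Moon and the Sun, and $i_e$ is the inclination to the ecliptic. The resonant part is

$$R_T=\frac\mu a\sum_{(l,m)}\left(\frac{a_E}{a}\right)^lJ_{lm}F_{lm}\cos m(\lambda-\lambda_{lm}),$$

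with the inclination functions

$$F_{22}=3(1-u)^2,\qquad F_{33}=15(1-u)^3,\qquad F_{31}=-\tfrac32(1-u)(1-10u+15u^2).$$

Their logarithmic derivatives at $u=0$ give the factors 2, 3 and 11 in Eq. (2). The unnormalized EGM2008 amplitudes [18] are $J_{22}=1.8156\times10^{-6}$, $J_{33}=2.2139\times10^{-7}$ and $J_{31}=2.2095\times10^{-6}$. With mean motion $n=2301.2$ and $a_E/a=0.15127$, they give

$$3R_T/a^2=V-uZ+O(u^2).$$

The relative variation of $a$ is below $10^{-3}$. As usual, the perturbations are evaluated at the nominal radius, and $R_T$ is retained only in $\dot L=\partial_\lambda R_T$. Then $\dot\lambda=n-\Omega_E+D$, with $D=-\partial_L(R_2+R_3)$, and

$$\ddot\lambda=-\frac3{a^2}\,\partial_\lambda R_T+\dot D.$$

At fixed orientation, $R_2\propto L^{-6}$ and $R_3\propto L^4$. Also $\partial_Lu=-u/L$ and $\dot\Omega=\partial_u(R_2+R_3)/(2L)$. Since the precession conserves $R_2+R_3$,

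$$D=\frac{6R_2-4R_3}{L}+2u\dot\Omega=\frac{10R_2}{L}+2u\dot\Omega+\text{const}.$$

In the classical approximation [1], the orbital pole moves uniformly on a cone of half-angle $\phi\simeq7.36^\circ$ that passes through the celestial pole. This gives $u=\sin^2\phi\,\sin^2(\omega t/2)$ and $\dot\Omega\simeq-\omega/2$. To first order in $u$,

$$D=\text{const}-\beta u,\qquad \beta=30\,nJ_2(a_E/a)^2+\omega=1.710+0.119\simeq1.83. \tag{A.1}$$

This yields Eq. (1).

### Elementary bounds

**Table 4.** Values of the functions in Eq. (2).

| $\lambda$ | $V$ | $Z$ | $\lambda$ | $V$ | $Z$ |
|---|---|---|---|---|---|
| 0° | 1.619 | 1.693 | 178° | 1.896 | 5.347 |
| 15° | 0.987 | 0.524 | 180° | 1.815 | 5.175 |
| 30° | 0.000 | −1.347 | 195° | 1.001 | 3.452 |
| 45° | −1.073 | −3.382 | 210° | 0.010 | 1.367 |
| 60° | −1.905 | −4.879 | 225° | −0.899 | −0.561 |
| 75° | −2.222 | −5.231 | 240° | −1.520 | −1.970 |
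| 90° | −1.902 | −4.166 | 255° | −1.738 | −2.689 |
| 105° | −1.025 | −1.877 | 270° | −1.532 | −2.703 |
| 120° | 0.149 | 1.024 | 285° | −0.963 | −2.099 |
| 135° | 1.272 | 3.728 | 300° | −0.159 | −1.043 |
| 147° | 1.912 | 5.255 | 315° | 0.700 | 0.215 |
| 150° | 2.021 | 5.514 | 330° | 1.404 | 1.335 |
| 165° | 2.205 | 5.988 | 337° | 1.622 | 1.701 |
| 174° | 2.034 | 5.637 | 345° | 1.755 | 1.952 |

The amplitudes in Eq. (2) give $|Z''|\le22.8$. Between consecutive entries of Table 4, $Z$ therefore differs from its linear interpolant by less than $0.2$. At both unstable points, $|Z'(U)|\le0.21$.

With $\theta=\lambda+14.93^\circ$, the force is

$$f=3.96(1-2u)\sin2\theta+\rho,\qquad |\rho|\le0.733,\quad|\rho_\lambda|\le1.83,\quad|\rho_{\lambda\lambda}|\le5.12, \tag{A.2}$$

where $3.96(1-2u)\ge3.83$. The same bounds hold for frozen $u$. The force can vanish only where $|\sin2\theta|\le0.192$, and it is strictly monotone on each of these four arcs. Thus $V-uZ$ has exactly two maxima and two minima.

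In both gates $\cos2\theta\ge0.86$, so $4\le f_\lambda\le10$. The difference $z$ of two solutions in a gate satisfies

$$\ddot z=k(t)z,\qquad4\le k\le10. \tag{A.3}$$

Differentiating Eq. (4), with $y=\lambda-\gamma$, gives the exact identities

$$\dot E=\dot u\,(G-\beta\dot\lambda),\qquad \dot H=\dot u\,[G(\lambda)-G(\gamma)]+\beta\ddot u\,y. \tag{A.4}$$

### Proof of Lemma 1

Since $|f(U,t)|\le0.21u_m+\beta\eta<0.0053$ and $f_\lambda\ge4$, the constants $U\mp0.0014$ are a lower and an upper solution. So are the ends of the gate. Solve Dirichlet problems between these barriers on growing time intervals [19], and pass to the limit. This gives a solution $\gamma$ with $|\gamma-U|\le0.0014$. It also gives, from either end of the gate and any instant, one solution that stays in the gate for all later times and one that does so for all earlier times.

By Eq. (A.3), $\gamma$ is unique, hence periodic, and it is hyperbolic. Since $|\ddot\gamma|\le0.02$, Landau's inequality gives $|\dot\gamma|\le2\sqrt{0.0014\times0.02}<0.011$. Consequently $|E[\gamma]|<10^{-4}$ and $|G(\gamma)|<4\times10^{-4}$.

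(i) A nonzero solution $y$ of Eq. (A.3) that is bounded in the future has $y\dot y<0$, and both $y$ and $\dot y$ tend to zero. The derivative of $\dot y^2-4y^2$ is $2(k-4)y\dot y\le0$, so $|\dot y|\ge2|y|$. Similarly, $|\dot y|\le\sqrt{10}\,|y|$.

(ii) Along such a solution, $H\to0$ and $|y|\le0.213$. Moreover $|Z'(\gamma)|\le0.25$ and $\beta|\ddot u|\le0.22\eta$. Equation (A.4) gives $|\dot H|\le\eta(0.47|y|+11.4y^2)$. Integrating with $dt\le|dy|/(2|y|)$,

$$|H|\le\frac\eta2\left(0.47\times0.213+5.7\times0.213^2\right)<0.18\eta. \tag{A.5}$$

The same bound holds for solutions that stay in the gate in the past.

Now take a solution that is at an end of the gate and spends the following (or preceding) $P/2-6$ years inside. Compare it with the solution through the same point that stays inside forever in that direction of time. Their difference $z$ vanishes at that instant and is bounded by the width of the gate, which is less than $0.42$. Equation (A.3) gives $|\dot z|\le0.84/\sinh(P-12)$ at that instant. Both speeds are below $1$, so the values of $H$ differ by less than $1/\sinh(P-12)$. This is below $0.02\eta$ for every $P\ge53$.

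(iii) By Eq. (A.5), a solution that enters with $H>0.2\eta$ is faster than the one that enters at the same instant and converges to $\gamma$. By Eq. (A.3), it stays ahead by a growing distance, so it departs through the opposite end. If $H<-0.2\eta$, it falls behind and departs through the end where it entered. The time bound follows from (ii). ∎

### Proof of Lemma 2

**Duration of the excursion.** At departure, Eq. (4) gives $|E|<0.001$. Assume provisionally that $|E|\le\bar E$, with $\bar E$ from Table 5. The speed satisfies

$$\tfrac12\dot\lambda^2=Y-uG+E.$$

By the count of critical points, the minimum of $Y-uG$ over each interval in Table 5 is attained at an end. The only exception is $[315^\circ,375^\circ]$, where the minimum lies next to $U_1$ and exceeds $0.38$. Table 4 then gives the listed speeds, and the bounds $g$ on $|G|$.

**Table 5.** Bounds along an excursion. Intervals are in degrees.

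| Case | $\bar E$ | $g$ | Path length $\Lambda$ | Lower bounds on $\lvert\dot\lambda\rvert$ |
|---|---|---|---|---|
| $U_2$, either direction | 0.08 | 11.5 | 5.87 | 0.44 on [174,180]; 0.78 on [180,195]; 1.47 on [195,315]; 0.77 on [315,375]; 1.28 on [15,135]; 0.46 on [135,150] |
| $U_1$, eastward | 0.06 | 7.4 | 5.14 | 0.41 on [0,15]; 1.18 on [15,30]; 1.75 on [30,120] |
| $U_1$, westward | 0.04 | 4.9 | 5.56 | 0.45 on [330,337]; 0.79 on [315,330]; 1.41 on [210,315] |

At $U_2$ the motion is monotone. Dividing each length by its speed and summing gives a duration below $5.6$ years.

At $U_1$ the trajectory reaches the *turning interval*, which is $[120^\circ,147^\circ]$ or $[178^\circ,210^\circ]$. It cannot reach 147° or 178°, where $Y-uG+\bar E<0$. On these intervals $|\sin2\theta|\ge0.436$, so $|f|$ is concave in $\lambda$ by Eq. (A.2). Evaluation at the ends gives $|f|\ge2.13$, directed back toward the well. The trajectory therefore reverses exactly once. It enters and leaves the turning interval with speed at most $1.90$, and spends at most $3.80/2.13<1.79$ years there. Adding two passages through the other intervals again gives less than $5.6$ years.

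In each case the distance traveled is at most $\Lambda$. Equation (A.4) yields

$$|E|\le0.001+\eta\,(6g+\beta\Lambda)<\bar E.$$

By continuity, the provisional assumption holds throughout the excursion. The energy relation also gives $|\dot\lambda|<3.1$.

**The integral of $G$ at $U_2$.** Table 4 and the interpolation bound show that $G>0$ outside the gate. By orthogonality,

$$\int_0^{2\pi}G\,d\lambda=2\pi Z(U_2)>37.7,$$

$$\int_0^{2\pi}GY\,d\lambda=2\pi Z(U_2)V(U_2)+\pi\left(2\cdot1.98^2+3\cdot0.1826^2+11\cdot0.18225^2\right)<109.75.$$

Inside the gate, $|G|\le0.56$ and $0\le Y\le0.2$. Over its complement, the first integral therefore exceeds $37.4$ and the second is below $109.8$. Since $\dot\lambda^2\le2Y+0.16$, Jensen's inequality with weight $G\,d\lambda$ gives

$$\int_{t_1}^{t_2}G\,dt\ge\frac{37.4}{\sqrt{2\times109.8/37.4+0.16}}>15.2. \tag{A.6}$$

**The integral of $G$ at $U_1$.** Let $G^\pm$ be the positive and negative parts of $G$. Table 4 shows that $G>0$ on $[0^\circ,120^\circ]$ and on $[210^\circ,337^\circ]$. Termwise integration of Eq. (2) gives $\int G\,d\lambda>9.15$ and $>6.70$ on these intervals. The speeds there are at most $2.85$ and $2.664$, respectively. Each interval is traversed twice, so in both cases

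$$\int_{t_1}^{t_2}G^+dt\ge5.03. \tag{A.7}$$

On the turning intervals, use $G-2Y\ge-1.58-(V_3+9V_1)$. The sum $V_3+9V_1$ is at most $1.44$ for the eastward excursion and $1.575$ for the westward one. Substituting $2Y=\dot\lambda^2-2E+2uG$ gives

$$(1-2u)\,G\ge\dot\lambda^2-3.24.$$

Take $v=\dot\lambda$ as the variable of integration. Since $|\dot v|\ge2.13$,

$$\int_{t_1}^{t_2}G^-dt\le\frac1{0.967\times2.13}\int_{-1.8}^{1.8}(3.24-v^2)\,dv<3.78. \tag{A.8}$$

**Sign of the energy change.** Let $|t_1-s_j|\le0.1$, with $j$ even. Because $\cos(3.1\omega)>0.93$, one has $0.93\eta\le\dot u\le\eta$ during the excursion. The positive and negative parts of $\ddot u$ each integrate to at most $0.07\eta$. The displacement $y$ keeps one sign, with $|y|\le2.98$ at $U_1$ and $|y|\le2\pi$ at $U_2$. The term $G(\gamma)$ in Eq. (A.4) contributes at most $0.003\eta$.

At $U_1$, Eqs. (A.7) and (A.8) give

$$\frac{H(t_2)-H(t_1)}{\eta}\ge0.93\times5.03-3.78-0.003-0.07\times1.83\times2.98>0.5.$$

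At $U_2$, shifting $\gamma$ by $\pm2\pi$ changes $H$ by at most $2\pi\beta\eta$. Equation (A.6) gives

$$\frac{H(t_2)-H(t_1)}{\eta}\ge0.93\times15.2-0.003-1.07\times2\pi\times1.83>1.8.$$

Since $H(t_1)\ge-0.2\eta$, both cases give $H(t_2)>0.2\eta$. For odd $j$, the same estimates apply to $-H$ and $-\dot u$.

**Positivity of $\Theta_\pm$.** A frozen separatrix has constant $E$, with $|E|<0.001$, so Eqs. (A.6)–(A.8) apply to it. By the calculation leading to Eq. (A.5), its two portions inside the gate contribute at least $-0.36$ to $\int[Z(U_u)-Z(\lambda)]\,dt$. Equation (3) then gives

$$\Theta_\pm\ge15.2-0.003-0.36-2\pi\beta>3\quad\text{at }U_2,$$

$$\Theta_\pm\ge5.03-3.78-0.003-0.36>0.8\quad\text{at }U_1.\qquad∎$$
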